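\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corol}[theorem]{Corollary}

\DeclareMathOperator{\conv}{CH}
\DeclareMathOperator{\lev}{lev}
\newcommand\A{{\mathcal A}}
\newcommand\etal{\textit{et~al.}}
\newcommand\head[1]{\medskip\noindent\textbf{#1}}

\title{Convex Hull of Points Lying on Lines in Linear Time\\
by Peeling an Envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Ezra and Mulzer showed that $n$ lines in the plane can be preprocessed in
  quadratic time and space so that, once a point is specified on each line,
  the convex hull of these points can be found in $O(n\alpha(n)\log^* n)$
  expected time. We give a short elementary proof of their theorem, with the
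  optimal query time $O(n)$, deterministically and in the worst case. The
  data structure is an $n \times n$ table. A query deletes the lines from
  their lower envelope one by one, and a local rule for choosing the next
  line makes the hull vertices come out sorted.

  As a consequence, the $(\le k)$-level of $n$ lines that pass through $n$
  preprocessed points can be constructed in $O(n(k+1))$ time. Both bounds
  confirm conjectures of Ezra and Mulzer.
\end{abstract}

\section{Introduction}

Geometric data is often known approximately well before it is known exactly.
The \emph{preprocessing model} of Held and Mitchell~\cite{HM08} asks what can
be gained from such advance knowledge. Each input point is first represented
by a region that contains it, and we may build a data structure on the regions.
Later the points themselves are revealed, each labeled with its region, and
some structure on them has to be computed faster than would be possible from
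scratch. In this paper the regions are lines and the structure is the convex
hull.

\subsection*{Related work}

\noindent\textbf{Data imprecision.}
For disjoint unit disks, $O(n\log n)$ preprocessing time suffices to recover a
triangulation~\cite{HM08}, and even the Delaunay
triangulation~\cite{LS10,BLMM11}, in linear time. Either one contains the
convex hull. Lines are harder: here both sorting and Delaunay triangulation
need $\Omega(n\log n)$ steps in the algebraic computation tree model, whatever
the preprocessing~\cite[Section~4]{EM13}. Nevertheless, Ezra and
Mulzer~\cite[Theorem~2.2]{EM13} obtained the convex hull in
$O(n\alpha(n)\log^* n)$ expected time after $O(n^2)$ preprocessing, where
$\alpha$ is the inverse Ackermann function. For points that are chosen
independently of the random bits of the preprocessing they reached
$O(n\alpha(n))$, and they conjectured that this obliviousness assumption is
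unnecessary. Their algorithm computes the hulls of a nested sequence of random
samples and traces each of them through the arrangement of the lines. Its
analysis rests on Clarkson--Shor estimates for conflict lists and on the
Davenport--Schinzel bound for the zone of a convex curve. We know of no later
improvement or simplification; recent papers~\cite{LR25,Promise26} still quote
these bounds.

\head{Convex hulls and envelopes.}
The hull of lexicographically sorted points can be found in linear time by
Graham's scan~\cite{Graham72,Andrew79}. L\"offler and Raichel~\cite{LR25}
proposed to aim only for a sequence in which the \emph{hull vertices} are in
the right order; see also Aghamolaei~\etal~\cite{Promise26}. Our algorithm
produces sequences with a stronger property, which makes the misplaced points
trivial to discard.

The way we repair an envelope after a deletion is assembled from known ideas.
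The entries of our table are essentially the pointers of the horizon trees of
Edelsbrunner and Guibas~\cite{EG89}, in the static form that
Wang~\cite{Wang21} uses to compute the zone of a line. Wang also climbs two
convex chains in parallel until they meet, as we do. Charging a repair to the
elements that it exposes goes back to the deletion-only hull structures of
Chazelle~\cite{Chazelle85} and of Hershberger and Suri~\cite{HS92}.

\head{Our results.}
We prove the theorem of Ezra and Mulzer with the same preprocessing bounds and
with deterministic query time $O(n)$ (Theorem~\ref{thm:main}). The proof has
two steps. First, if lines are deleted from the lower envelope by a simple
rule, then four runs, on reflected copies of the input, give four sorted lists
that cover the hull vertices (Lemma~\ref{lem:order}). Second, one static table
supports every such sequence of deletions in linear total time
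(Lemma~\ref{lem:peel}). No sampling, conflict lists or Davenport--Schinzel
sequences are involved. We rely on just two textbook algorithms, both also
used in~\cite{EM13}: Graham's scan, and the deterministic construction of the
arrangement of $n$ lines in $O(n^2)$ time~\cite{CGL85,EOS86}.

The whole proof is in Section~\ref{sec:construction}. The remainder of the
paper derives improved versions of the other upper bounds in~\cite{EM13}.

\section{Convex Hulls}
\label{sec:hulls}

\noindent\textbf{Preliminaries.}
We work on a real RAM. Let $L$ be a set of $n$ lines which, as
in~\cite{EM13}, is in general position: no two lines are parallel and no three
are concurrent. We choose coordinates so that no line is vertical, and we
identify lines with linear functions of $x$. The words \emph{left} and
\emph{right} always refer to strict comparisons of $x$-coordinates. A
\emph{query} is a point set $P$ in which each point is assigned to a different
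line of $L$ that contains it. The point assigned to $\ell$ is called $p_\ell$.
Some lines may receive no point, and $P$ need not be in general position.

The \emph{lower envelope} of a nonempty set $R \subseteq L$ is the concave
function $E_R = \min_{\ell \in R} \ell$. We store it as the doubly linked list
of the lines that support its edges. From left to right, these lines have
decreasing slopes. A \emph{peeling} starts with $R = L$ and repeatedly deletes
from $R$ some line that currently appears on $E_R$. Note that a line that has
appeared on the envelope stays there until it is deleted.

\subsection{The Construction}
\label{sec:construction}

\noindent\textbf{Preprocessing.}
Let $a,\ell \in L$ be distinct. Walk along $a$ from $a \cap \ell$ into the
halfplane above $\ell$, and let
\[
  N_\ell(a) := \text{the first line encountered whose slope is strictly
  between those of $a$ and $\ell$.}
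\]
If there is no such line in $L$, then $N_\ell(a)$ is undefined. We store the
table $N$ and the envelope $E_L$.

Both can be extracted from the arrangement $\A(L)$ in $O(n^2)$ time. The
envelope bounds its bottom face. For the table, fix $a$, and list the lines of
smaller slope in the left-to-right order of their crossings with $a$. For a
line $\ell$ in this list, $N_\ell(a)$ is the first later entry with a larger
slope than $\ell$. One pass with a stack finds all these entries in $O(n)$
time: on reading $c$, as long as the top line $\ell$ has a smaller slope than
$c$, pop it and set $N_\ell(a) := c$; then push $c$. The lines with a larger
slope than $a$ are handled symmetrically.

\head{Queries.}
We say that a line $\ell$ on $E_R$ \emph{points right} if $p_\ell$ exists and
lies to the right of the whole (closed) edge of $E_R$ on $\ell$.
\emph{Pointing left} is defined symmetrically. Since the extreme edges are
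unbounded, the last line cannot point right and the first cannot point left.
We perform the following peeling.

\begin{quote}
  While $R \neq \emptyset$, let $\ell$ be the first line along $E_R$ that does
  not point right.
  \begin{enumerate}
    \item[(a)] If $\ell$ points left, delete its left neighbor on $E_R$.
    \item[(b)] Otherwise, delete $\ell$ and \emph{report} $p_\ell$ (if it
      exists).
  \end{enumerate}
\end{quote}

Call a point $p_\ell \in P$ \emph{good} if some line $g$ through $p_\ell$, of
larger slope than $\ell$, has all other points of $P$ strictly below it. As we
will see, every hull vertex is good after a suitable reflection of the plane.

\begin{lemma}
  \label{lem:order}
  Every good point is reported, and all points reported after it lie to its
  right.
\end{lemma}

\begin{proof}
  Let $p = p_\ell$ be good, with $g$ as in the definition. To the left of $p$
  we have $\ell > g$.

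  Suppose that $\ell$ is deleted by rule~(a). Then $\ell$ points right and its
  right neighbor $b$ points left. Hence $p_b$ is to the left of the vertex
  $\ell \cap b$, which is to the left of $p$. To the left of this vertex we
  have $b > \ell > g$. Thus $p_b$ is above $g$, a contradiction.

  So $\ell$ is deleted by rule~(b), and $p$ is reported. Just before this
  deletion, $p$ lies on the edge of $E_R$ on $\ell$, and all lines preceding
  $\ell$ on $E_R$ point right. We claim that
  \begin{equation}
    \label{eq:above}
    E_R(x) \ge g(x) \qquad \text{for all } x \le x(p).
  \end{equation}
  This holds on the edge of $\ell$, and we go through the preceding edges from
  right to left. Let $a$ be the line of such an edge. By induction, the right
  endpoint of the edge is on or above $g$. The point $p_a$ is further to the
  right on $a$, and it is below $g$. Hence $a - g$ is decreasing, so the whole
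  edge is on or above $g$. This proves~\eqref{eq:above}.

  A point that is reported later lies on a line of $R$, and so on or above
  $E_R$. It also lies strictly below $g$. By~\eqref{eq:above}, it is to the
  right of $p$.
\end{proof}

\noindent\textbf{Maintaining the envelope.}
The table was computed for all of $L$, but during a peeling it never leads us
to a deleted line:

\begin{claim}
  \label{clm:alive}
  At any stage of a peeling, if $a,\ell \in R$ and $c = N_\ell(a)$ is defined,
  then $c$ has not yet appeared on the envelope. In particular, $c \in R$.
\end{claim}

\begin{proof}
  By symmetry, let $a$ have a larger slope than $\ell$. Then $c$ crosses $a$
  to the right of $v = a \cap \ell$ and has a smaller slope than $a$, so
  $c > a$ at $v$ and to the left of $v$. Since $c$ passes above $v$ and has a
  larger slope than $\ell$, we have $c > \ell$ to the right of $v$. Thus
  $c > \min\{a,\ell\}$ everywhere, and both $a$ and $\ell$ have been in $R$
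  from the start.
\end{proof}

\begin{lemma}
  \label{lem:peel}
  Given $N$ and $E_L$, we can maintain $E_R$ during any peeling in $O(n)$
  total time.
\end{lemma}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=1.15]
    \draw (-0.6,0) -- (7.1,0) node[right] {$\ell$};
    \draw[very thick] (0.2,-0.6) -- (0.5,0) -- (6,0) -- (6.32,-0.6);
    \draw[thick,dashed] (0.5,0) -- node[left] {$a_0$} (1,1)
      -- node[above left] {$a_1$} (2.2,1.9)
      -- node[above] {$a_2$} (3.8,2.3)
      -- node[above right] {$b_1$} (5.2,1.5)
      -- node[right] {$b_0$} (6,0);
    \draw[dotted] (3.8,0) -- node[left] {$H$} (3.8,2.3);
    \foreach \x/\y in {0.5/0, 1/1, 2.2/1.9, 3.8/2.3, 5.2/1.5, 6/0}
      \fill (\x,\y) circle (1.3pt);
  \end{tikzpicture}
  \caption{Deleting $\ell$ from the envelope (bold) exposes two chains
    (dashed). Each is traced from below by iterating $N_\ell$.}
  \label{fig:delete}
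\end{figure}

\begin{proof}
  Consider the deletion of a line $\ell$ when $|R| \ge 2$, and let $E'$ be the
  new envelope. Define the \emph{height} of a point $(x,y)$ as $y - \ell(x)$.
  Since $E_R = \min\{E',\ell\}$, we have to replace the edge on $\ell$ by the
  part of $E'$ of nonnegative height.

  Suppose first that $\ell$ has a left neighbor $a_0$ and a right neighbor
  $b_0$. By concavity, the new part gains height along lines
  $a_0,\dots,a_s$, reaches its maximum height $H$ at $a_s \cap b_t$, and loses
  height along lines $b_t,\dots,b_0$; see Figure~\ref{fig:delete}. Let $h(a)$
  be the height of $a \cap N_\ell(a)$, or $\infty$ if $N_\ell(a)$ is
  undefined.

  If $N_\ell(a_i)$ is defined, it belongs to $R \setminus \{\ell\}$ by
  Claim~\ref{clm:alive}, and it has a smaller slope than $a_i$. So it cannot
  cross $a_i$ before the right endpoint of the edge of $E'$ on $a_i$, or it
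  would pass below that endpoint. For $i < s$, the line $a_{i+1}$ crosses
  $a_i$ exactly at that endpoint, and its slope is between those of $a_i$ and
  $\ell$. Therefore
  \begin{equation}
    \label{eq:chain}
    N_\ell(a_i) = a_{i+1} \text{ and } h(a_i) < H \text{ for } i < s,
    \qquad \text{whereas} \qquad h(a_s) \ge H.
  \end{equation}
  The same holds for $b_0,\dots,b_t$. Next, let $h(a,b)$ be the height of
  $a \cap b$. As $a_i \cap b_j$ is the point of maximum height on
  $\min\{a_i,b_j\} \ge E'$, we have $h(a_i,b_j) \ge H$, with equality for
  $(i,j) = (s,t)$.

  We now start with $(a,b) = (a_0,b_0)$, and as long as
  \[
    \min\{h(a),h(b)\} < h(a,b),
  \]
  we replace a line $c \in \{a,b\}$ that attains the minimum by $N_\ell(c)$.
  By~\eqref{eq:chain}, until we reach $(a_s,b_t)$ the minimum is less than
  $H$. So the test succeeds, $c$ is not the last line of its chain, and we
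  advance to the next one. At $(a_s,b_t)$ the test fails. Hence we trace
  exactly the two chains, and we splice them into the list in place of $\ell$.

  If $\ell$ has only a left neighbor, there is only the chain
  $a_0,\dots,a_s$, and $N_\ell(a_i) = a_{i+1}$ for $i<s$ as before. Now $a_s$
  has the smallest slope in $R \setminus \{\ell\}$, so $N_\ell(a_s)$ is
  undefined by Claim~\ref{clm:alive}. We thus iterate $N_\ell$ for as long as
  it is defined. The case of only a right neighbor is symmetric.

  A deletion takes constant time, plus constant time for each line that joins
  the envelope. Each line joins at most once.
\end{proof}

To find the first line that does not point right, we advance a cursor along
the list. After a deletion we put the cursor on the left neighbor of the
deleted line, or on the first line if there is no such neighbor. The edges
before the cursor have not changed, so their lines still point right. The
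position of the cursor is at most $n$ and drops by at most two per deletion,
so the cursor advances at most $3n$ times. Together with Lemma~\ref{lem:peel},
this shows that our peeling takes $O(n)$ time.

\head{Computing $\conv(P)$.}
In one backward pass over the reported points, we keep those that lie to the
left of all points reported later. The resulting list is sorted by
$x$-coordinate, and by Lemma~\ref{lem:order} it contains every good point.

We carry out the preprocessing and the query for each of the four images of
the input under the maps $(x,y) \mapsto (\pm x,\pm y)$. Every vertex $p_\ell$
of $\conv(P)$ lies on a line $g$ that has all other points of $P$ strictly on
one side. After a slight rotation about $p_\ell$, this line is neither
vertical nor equal to $\ell$. The sign of $y$ can be chosen so that the other
points are below $g$, and then the sign of $x$ so that $g$ has a larger slope
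than $\ell$. Hence every hull vertex is good in one of the four images, and it
occurs in one of the four lists. We map the lists back, merge them in
lexicographic order, drop duplicates, and run Graham's scan, all in $O(n)$
time. If the input consists of segments, we work with their supporting lines.
This proves the following.

\begin{theorem}
  \label{thm:main}
  Let $L$ be a set of $n$ lines in general position in the plane. There is a
  data structure for $L$, computable in $O(n^2)$ time and space, that returns
  $\conv(P)$ in $O(n)$ worst-case time for every set $P$ of points assigned to
  distinct lines of $L$ containing them. Preprocessing and queries are
  deterministic. The lines may be replaced by segments with supporting lines
  in general position.
\end{theorem}

\subsection{Extensions and Variants}
\label{sec:extensions}

Theorem~\ref{thm:main} subsumes the general, the oblivious and the
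output-sensitive bounds of~\cite{EM13}. Their other two extensions carry over
with the same arguments.

\head{Diameter and width.}
Both can be computed from the convex hull in linear time~\cite{PS85}, so they
too can be found in $O(n)$ time per query.

\head{Trading space for time.}
Split $L$ into $m$ groups of at most $\lceil n/m \rceil$ lines, and preprocess
each group separately. A query yields $4m$ sorted lists in $O(n)$ time, and
these cover the vertices of $\conv(P)$. Merging them and applying Graham's
scan gives:

\begin{corol}
  For every integer $1 \le m \le n$, convex hull queries can be answered
  deterministically in $O(n \log (2m))$ time after preprocessing in $O(n^2/m)$
  time and space.
\end{corol}

\section{Levels in Arrangements}
\label{sec:levels}

\noindent\textbf{Preliminaries.}
Let $L$ be a set of nonvertical lines in general position. The \emph{level} of
a point is the number of lines strictly below it, and an edge or a face of
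$\A(L)$ has the level of its interior points. The edges of level $k$ form an
$x$-monotone chain, the \emph{$k$-level}. The part of $\A(L)$ on or below this
chain is denoted by $\lev_{\le k}(L)$. We use the zone theorem for
lines~\cite{CGL85,EOS86}: in an arrangement of $z$ lines, the faces with an
edge on any one fixed line have $O(z)$ edges in total.

\head{The problem.}
In the dual problem of Ezra and Mulzer, points are known in advance, and a
query specifies a line through each of them. They construct $\lev_{\le k}(L)$
in expected time $O(n\alpha(n)(\log^* n - \log^* k) + nk)$, and they conjecture
that $O(n(\alpha(n)+k))$ is possible without obliviousness.

\begin{theorem}
  \label{thm:levels}
  Let $P$ be a set of $n$ points with distinct $x$-coordinates, no three of
  them collinear. After preprocessing $P$ in $O(n^2)$ time and space, given
  $k \ge 0$ and a set $L$ of nonvertical lines in general position, one
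  through each point of $P$, we can construct $\lev_{\le k}(L)$
  deterministically in $O(n(k+1))$ time.
\end{theorem}

We use Theorem~\ref{thm:main} to sort the relevant lines by slope, and then
insert them one at a time in the standard way. The restriction to $k+1$ layers,
and the bound of $2k$ on the level between two points of level at most $k$,
follow Everett~\etal~\cite{ERK96}; see also the variant
in~\cite[Appendix~A]{HHMOS20}.

\subsection{Query Processing}

The standard duality turns $P$ into a set of lines in general position, which
we preprocess by Theorem~\ref{thm:main}. It turns any subset of $L$ into a
query whose upper hull corresponds to the lower envelope of that subset. We
compute the lower envelope of $L$, remove its lines, and repeat until we have
$k+1$ such \emph{layers} or no line is left. A point on or above a leftover
line has a line of every layer strictly below it, so the leftover lines can be
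ignored. Each layer is sorted by slope, and we merge the layers one after
another. So far we have spent $O(n(k+1))$ time.

We insert the lines of the layers by decreasing slope, and we maintain
$\lev_{\le k}(M)$ for the set $M$ of inserted lines as a planar subdivision.
The two unbounded edges of an unbounded face count as adjacent. For the first
$k+1$ lines (or all lines, if there are fewer) we build the entire arrangement,
in $O(n(k+1))$ time.

Each further line $\ell$ is below all of $M$ at the far right, and as we move
left along $\ell$, every crossing increases the level by one. So $\ell$ begins
by traversing faces $F_0,\dots,F_k$ of levels $0,\dots,k$, and then it leaves
$\lev_{\le k}(M)$ for good. Starting at the rightmost edge of $F_0$, we walk in
each $F_j$ along the part of the boundary above $\ell$ until we find where
$\ell$ exits, and we split $F_j$. The insertion raises the level of exactly the
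points above $\ell$. We therefore finish by removing the part of the old
$k$-level to the right of its crossing with $\ell$.

\subsection{The Analysis}

An insertion creates $O(k+1)$ edges, which also pays for all removals. To bound
the walks, let $Z \subseteq M$ consist of the lines that support an edge
visited during the insertion of $\ell$. The part of each $F_j$ above $\ell$ is
a face of $\A(Z \cup \{\ell\})$ with an edge on $\ell$. By the zone theorem,
the walks take $O(|Z|)$ time.

Each $a \in Z$ contains a point $u$ strictly above $\ell$ of level at most $k$,
where levels refer to $M$. There are two cases.
\begin{enumerate}
  \item[(i)] The line $a$ also contains a point $u'$ on or below $\ell$ of
    level at most $k$. Then $a \cap \ell$ lies on the segment $uu'$. Every line
    strictly below $a \cap \ell$ is strictly below $u$ or $u'$, so
    $a \cap \ell$ has level at most $2k$. Only $2k+1$ crossings on $\ell$ have
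    this property.
  \item[(ii)] Otherwise, the minimum level on $a$ is at most $k$ and is
    attained only strictly above $\ell$. Inserting $\ell$ increases this
    minimum. Levels never decrease, so this happens at most $k+1$ times for
    each line $a$.
\end{enumerate}
Over all insertions, the sizes of the sets $Z$ thus sum to at most
$n(2k+1) + n(k+1)$. Theorem~\ref{thm:levels} follows.

\section{Concluding remarks}

Ezra and Mulzer pointed out that, for points on known lines, convex hulls are
easier than sorting. Lemma~\ref{lem:order} makes the difference concrete. Each
good point is the leftmost surviving point at the moment when it is reported,
whereas the other points may be dropped or reported out of order at no cost.

The query time in Theorem~\ref{thm:main} is optimal, since every point has to
be read. We have not addressed the question, raised in~\cite{EM13}, of whether
nearly quadratic space is necessary for such fast queries.

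\end{document}
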